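\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\numberwithin{equation}{section}
\def\dd{\,{\rm d}}
\def\F{{\mathcal F}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\EE{{\mathbb E}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof#1:} }
\newcommand{\lanbox}{\hfill\rule{0.25cm}{0.25cm}\medskip}

\begin{document}

\title{\bf HARDY-LITTLEWOOD-SOBOLEV INEQUALITIES OF EVERY ORDER VIA DIFFUSION FLOWS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $d\ge1$ and $0<\lambda<d$, we show that the deficit in the sharp Hardy-Littlewood-Sobolev inequality decreases along a diffusion flow whose Barenblatt profile is the optimizer. The flow is fast diffusion when $\lambda\le d-2$, and a non-local version of it when $\lambda>d-2$. The logarithmic inequality is treated in every dimension as well.
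\end{abstract}

\noindent{\bf keywords:} Hardy-Littlewood-Sobolev $|$ Fast Diffusion $|$ Fractional Laplacian $|$ Gagliardo-Nirenberg-Sobolev.

\section{Introduction}

Carlen, Carrillo and Loss \cite{CCL} discovered that, for $\lambda=d-2$, the Hardy-Littlewood-Sobolev (HLS) functional decreases along a fast diffusion flow, at a rate given by the deficit in a sharp Gagliardo-Nirenberg-Sobolev (GNS) inequality. They obtained the same for the logarithmic HLS (Log-HLS) functional in the plane, and they expected that a non-local equation would cover $d-2<\lambda<d$.

We confirm this expectation, and we prove that for $0<\lambda<d-2$ the ordinary fast diffusion equation already works. The result is a monotonicity theorem and an integral identity for the HLS functional on the whole range $0<\lambda<d$, with no decay hypothesis on the data. Both rest on two new sharp inequalities, Theorems~\ref{gns} and \ref{riesz}. We also show that the local equation cannot cover the whole range.

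We write $\|f\|_q$ for the norm of $L^q(\R^d)$ and $\langle f,g\rangle=\int fg\dd x$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{The sharp HLS inequality and two companions}

For $d\ge1$ and $0<\lambda<d$, put
$$
s=\frac{d-\lambda}2,\qquad \beta=\frac d2-s,\qquad N=\frac d2+s,\qquad p=\frac dN .
$$
A {\em bubble} is a function $b/(a+|x-x_0|^2)$ with $a>0$, $b\ge0$ and $x_0\in\R^d$. For $w\ge0$ let $M_k=\int w^k\dd x$. A star marks quantities that belong to the bubble $w_*=(1+|x|^2)^{-1}$; thus $M_d^*=2M_{d+1}^*=2^{-d}|S^d|$. We use the classical formula
\begin{equation}\label{bub}
(-\Delta)^{-s}w_*^N=\Lambda^{-1}w_*^\beta,\qquad \Lambda=4^s\,\Gamma(N)/\Gamma(\beta).
\end{equation}
The {\em HLS functional} on $L^p(\R^d)$ is
$$
\F[f]=C_s\|f\|_p^2-\langle f,(-\Delta)^{-s}f\rangle,\qquad
C_s=\frac{\Gamma(\beta)}{\Gamma(N)}|S^d|^{-2s/d}=\Lambda^{-1}(M_d^*)^{-2s/d}.
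$$
Lieb's theorem \cite{L83} says that $\F[f]\ge0$, and that for $f\ge0$ equality holds exactly when $f^{1/N}$ is a bubble. We recover this below, assuming only the HLS inequalities with unspecified constants \cite[Theorem 4.3]{LL}.

The GNS inequality that appears in \cite{CCL} is due to Del Pino and Dolbeault \cite{DD}. For $d\ge2$ and $0\le w\in L^d\cap L^{d+1}$ it reads
\begin{equation}\label{dd}
M_{d+1}\le|S^d|^{-2/d}M_d^{2/d}\,I[w],\qquad I[w]=\int w^{d-3}|\nabla w|^2\dd x ,
\end{equation}
with equality exactly for bubbles. Here $I[w]$ means $4(d-1)^{-2}\|\nabla w^{(d-1)/2}\|_2^2$.

Let $\E_1(f,g)=\int\nabla f\cdot\nabla g\dd x$. For $0<s<1$ let
$$
\E_s(f,g)=\frac{c_s}2\iint\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{d+2s}}\dd x\dd y
$$
be the quadratic form of $(-\Delta)^s$. On two positive powers of the same function, these forms take a well defined value in $[0,\infty]$.

\begin{thm}\label{gns}
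Let $0<s\le1$, $s<d/2$ and $0\le w\in L^d\cap L^{d+1}$. Then
$$
M_{d+1}\le C_sM_d^{2s/d}\,\E_s(w^\beta,w^{\beta+1}),
$$
with equality if and only if $w$ is a bubble.
\end{thm}

The case $s=1$ is (\ref{dd}). The second inequality holds for every order.

\begin{thm}\label{riesz}
Let $0<s<d/2$ and $0\le w\in L^d\cap L^{d+1}$. Then
\begin{equation}\label{rz}
\|(-\Delta)^{-s}w^N\|_{(d+1)/\beta}\le C_sM_d^{2s/d}M_{d+1}^{\beta/(d+1)},
\end{equation}
and hence, by H\"older's inequality,
\begin{equation}\label{rz2}
\langle w^{N+1},(-\Delta)^{-s}w^N\rangle\le C_sM_d^{2s/d}M_{d+1}.
\end{equation}
In each of these, equality holds if and only if $w$ is a bubble.
\end{thm}

\subsection{The diffusion equations}

We consider
\begin{equation}\label{fd}
\frac{\partial u}{\partial t}+(-\Delta)^\sigma u^m=0,\qquad \sigma=\min\{s,1\},\qquad m=\frac{d+2|s-1|}{d+2s}.
\end{equation}
If $s\ge1$, this is the fast diffusion equation with $m=1-1/N$, whose Barenblatt profile is a rescaling of $w_*^N$. If $s<1$, Huang \cite{Hu} found that (\ref{fd}) has self-similar solutions with the same profile. For $s=1/2$ the equation is linear and generates the Poisson semigroup.

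In all cases $m>1-2\sigma/d$. We use the following facts, from \cite[Theorems 2.1 and 2.2]{PQRV} for $\sigma<1$ and from \cite{HP,V} for $\sigma=1$. For $0\le f\in L^1\cap L^\infty$ there is a unique weak solution $u\in C([0,\infty);L^1)$ with $u(0)=f$ and $u^m\in L^2_{\rm loc}((0,\infty);\dot H^\sigma)$. The solution map preserves order and mass, is an $L^1$ contraction, and increases no $L^q$ norm. Moreover, for some $a,b>0$,
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le Ct^{-a}\|f\|_p^{b}.
\end{equation}
For general $0\le f\in L^p$, {\em the solution} means the increasing limit of the solutions $u_n$ with data $f_n=\min\{f,n\}1_{\{|x|<n\}}$. It satisfies (\ref{smooth}) and $\|u(t)\|_p\le\|f\|_p$.

The closest earlier results beyond \cite{CCL} use a different flow. Dolbeault \cite{D} showed that $\F$ is monotone along the Yamabe flow when $s=1$, and fractional versions for $s<1$ are in \cite{JX,JN}. There $m=(d-2s)/(d+2s)$, solutions vanish in finite time, and the dissipation is the Sobolev deficit. Its sign is therefore equivalent, by duality, to the HLS inequality itself. For another non-local fast diffusion equation, Dolbeault and Zhang \cite{DZ} observed that the self-similar profiles generically fail to optimize the usual fractional GNS inequalities. Theorem~\ref{gns} differs from those inequalities in that the form $\E_s$ is evaluated on two different powers of $w$.

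\section{Monotonicity of $\F$ along the flow}

For $0\le u\in L^p\cap L^\infty$, let $w=u^{1/N}$ and
\begin{equation}\label{ddef}
\D[u]=C_sM_d^{2s/d}\,\E_\sigma(u^{p-1},u^m)-\langle u^m,(-\Delta)^{\sigma-s}u\rangle .
\end{equation}

\begin{thm}\label{main}
Let $d\ge1$, $0<\lambda<d$ and $0\le f\in L^p(\R^d)$, and let $u$ be the solution of (\ref{fd}) with $u(0)=f$. Then $\F[u(t)]$ is locally absolutely continuous on $(0,\infty)$, and for almost every $t$,
\begin{equation}\label{mono}
\frac{\rm d}{{\rm d}t}\F[u(t)]=-2\D[u(t)]\le0 .
\end{equation}
Moreover, $\D[u]=0$ if and only if $u^{1/N}$ is a bubble.
\end{thm}

\pf{} We first justify the differentiation, and then determine the sign of $\D$.

Let $H=\dot H^{-\sigma}$ and fix $t_0>0$. By (\ref{smooth}), there is an $R$ such that for $t\ge t_0$ the functions $u(t)$ and $u_n(t)$ all lie in
$$
{\mathcal C}=\{z\ge0:\ \|z\|_p\le R,\ \|z\|_\infty\le R\}.
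$$
Since $p\le2d/(d+2\sigma)$, this is a closed bounded convex subset of $H$.

Suppose for the moment that $u^m\in L^2_{\rm loc}((t_0,\infty);\dot H^\sigma)$ and that $u$ is a weak solution. Then $u\in W^{1,2}_{\rm loc}((t_0,\infty);H)$. Let $\psi$ be Lipschitz and non-decreasing with $\psi(0)=0$, and put $\Psi(z)=\int_0^z\psi(y^m)\dd y$. Because $m+1\ge p$, the functional $\int\Psi(z)\dd x$ is finite on ${\mathcal C}$. Extended by $+\infty$ off ${\mathcal C}$, it is convex and lower semicontinuous on $H$, and $(-\Delta)^\sigma\psi(u^m)$ is a subgradient at $u$. The chain rule for convex functionals along $W^{1,2}$ curves with a square integrable subgradient \cite[Lemme 3.3]{Br} gives, for $t_0<t_1<t_2$,
\begin{equation}\label{chain}
\int\Psi(u(t_1))\dd x-\int\Psi(u(t_2))\dd x=\int_{t_1}^{t_2}\E_\sigma(\psi(u^m),u^m)\dd t .
\end{equation}
This applies to each $u_n$. With $\psi(y)=y$, it bounds $u_n^m$ in $L^2((t_0,\infty);\dot H^\sigma)$ uniformly in $n$. Hence our provisional assumption on $u$ is true.

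Now choose $\psi_k$ so that $\psi_k'$ increases to the derivative of $y^{(p-1)/m}$. Monotone convergence in (\ref{chain}) shows that $\|u\|_p^p$ is locally absolutely continuous, with derivative $-p\,\E_\sigma(u^{p-1},u^m)$. Since $\|u\|_p^{2-p}=M_d^{2s/d}$, this produces the first term of $\D$.

If $s\le1$, the potential term is $\|u\|_H^2$, whose derivative is $-2\langle u^m,u\rangle$. If $s>1$, let $k_L$ be the kernel of $(-\Delta)^{1-s}$ restricted to $|x|<L$. Convolution with $k_L$ is bounded and symmetric on $H$, so
$$
\frac{\rm d}{{\rm d}t}(u,k_L*u)_H=-2\langle u^m,k_L*u\rangle .
$$
Integrate in time and let $L\to\infty$, using monotone convergence on both sides. This proves the identity in (\ref{mono}).

For $s\le1$ we have $u^{p-1}=w^\beta$, $u^m=w^{\beta+1}$ and $u^{m+1}=w^{d+1}$. Thus $\D[u]$ is precisely the deficit in Theorem~\ref{gns}.

For $s>1$ we have $u^m=w^{N-1}$ and $\E_1(w^\beta,w^{N-1})=\beta(N-1)I[w]$. Also $\beta(N-1)C_s=|S^d|^{-2/d}C_{s-1}$. Therefore
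\begin{align*}
\D[u]={}&C_{s-1}M_d^{2(s-1)/d}\Big(|S^d|^{-2/d}M_d^{2/d}I[w]-M_{d+1}\Big)\\
&+\Big(C_{s-1}M_d^{2(s-1)/d}M_{d+1}-\langle w^N,(-\Delta)^{1-s}w^{N-1}\rangle\Big).
\end{align*}
The first bracket is the deficit in (\ref{dd}), and the second is the deficit in (\ref{rz2}) for the order $s-1$. Both are non-negative and vanish exactly on bubbles. \lanbox

Integration in time gives an identity that contains Lieb's theorem.

\begin{thm}\label{ident}
Under the hypotheses of Theorem~\ref{main},
$$
\F[f]=2\int_0^\infty\D[u(t)]\dd t\ge0 ,
$$
and $\F[f]=0$ if and only if $f^{1/N}$ is a bubble.
\end{thm}

\pf{} Since $\F$ is continuous on $L^p$, the identity follows once we know that $u(t)\to f$ as $t\to0$ and $u(t)\to0$ as $t\to\infty$, both in $L^p$. The first limit follows from $u_n\in C([0,\infty);L^p)$ and
$$
\|u(t)-u_n(t)\|_p^p\le\|u(t)\|_p^p-\|u_n(t)\|_p^p\le\|f\|_p^p-\|u_n(t)\|_p^p .
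$$
For the second, let $k>n$ and let $\tilde u$ be the solution with data $f_k-f_n$. Then $0\le u_k-\tilde u\le u$ and $\|u_k-\tilde u\|_1\le\|f_n\|_1$. Letting $k\to\infty$, we obtain
$$
\|u(t)\|_p\le\|f-f_n\|_p+\|f_n\|_1^{1/p}\|u(t)\|_\infty^{1-1/p},
$$
and (\ref{smooth}) applies.

If $\F[f]=0$, then $u(t)^{1/N}$ is a bubble for almost every $t$. The $N$th powers of bubbles form a closed subset of $L^p$, so $f$ is one of them. The converse is (\ref{bub}). \lanbox

For $s\le1$, this section has used only Theorem~\ref{gns}. We may therefore use these cases of Theorem~\ref{ident} when we prove Theorem~\ref{riesz}.

\section{The non-local GNS inequality and hyperbolic space}

In this section $0<s<1$, and $t$ is a space variable. Let $\HH=\{(x,t):x\in\R^d,\ t>0\}$ be hyperbolic space, with volume ${\rm d}V=t^{-d-1}{\rm d}x\,{\rm d}t$ and surface measure ${\rm d}\Sigma$. We extend $w^\beta$ to an eigenfunction on $\HH$, as in \cite{CS,CG}, and study its level sets.

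Step 2 below is a comparison of the kind introduced by Chiti \cite{Ch}; Kulikov \cite{Ku} used hyperbolic isoperimetry in a similar way to prove sharp inequalities. The additional ingredient is a second comparison with the weight $1/t$, based on the following lemma. Related isoperimetric inequalities with radial weights are in \cite{LX}, and the passage from Borell's inequality to sharp GNS inequalities is developed in \cite{BCFGG}.

\begin{lm}\label{iso}
Let $\Omega$ be a smooth relatively compact open subset of $\HH$ whose volume is at most that of the ball $B$ of radius $r$ about $(0,1)$. Then
$$
\int_{\partial\Omega}t^{-1}\dd\Sigma\ge(d+1)\coth r\int_\Omega t^{-1}\dd V,
$$
and equality holds for $\Omega=B$.
\end{lm}

\pf{} Since $\coth$ is decreasing, we may assume $V(\Omega)=V(B)$. The density of $V$ on the half-space in $\R^{d+1}$ is the power $-(d+1)$ of a convex function. By Borell's theorem \cite{Bo}, this implies
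$$
V((1-\theta)\Omega+\theta B)\ge\min\{V(\Omega),V(B)\},\qquad 0<\theta<1,
$$
where the sum is the Euclidean one. Dilations preserve $V$, so $V(\Omega+\varepsilon B)\ge V(\Omega)$ for $\varepsilon>0$, with equality if $\Omega=B$. Now $B$ is the Euclidean ball with center $(0,\cosh r)$ and radius $\sinh r$. Hence the derivative of $V(\Omega+\varepsilon B)$ at $\varepsilon=0$ is
$$
\sinh r\int_{\partial\Omega}t^{-1}\dd\Sigma-(d+1)\cosh r\int_\Omega t^{-1}\dd V .
$$
This is non-negative, and it is zero for $\Omega=B$. \lanbox

\pf{ of Theorem~\ref{gns}} By (\ref{bub}), $\E_s(w_*^\beta,w_*^{\beta+1})=\Lambda M_{d+1}^*$, so bubbles give equality. Suppose that $w$ is not a bubble, and normalize it so that $M_d=M_d^*$. With $g=w^\beta$ and $\theta=M_{d+1}/M_{d+1}^*$, we must prove that
\begin{equation}\label{goal}
\E_s(g,g^{1+1/\beta})>\theta\Lambda M_{d+1}^* .
\end{equation}

{\em Step 1: The extension.} Let $P_t(x)=\gamma t^{2s}(t^2+|x|^2)^{-N}$, where $\gamma$ makes the integral equal to one, and set
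$$
U(x,t)=t^\beta(P_t*g)(x)=\gamma\int\Big(\frac t{t^2+|x-y|^2}\Big)^Ng(y)\dd y .
$$
Then $-\Delta_\HH U=\kappa U$ with $\kappa=\beta N$. H\"older's inequality gives $U\le\gamma(M_d^*)^{N/d}\|g\|_{d/\beta}$, with equality at some point only if $w$ is a bubble. Approximating $g$ in $L^{d/\beta}$ by compactly supported continuous functions, we see that $U$ vanishes at infinity in $\HH$. As $U$ is real analytic and not constant, its critical set is null. By the coarea formula, the distribution functions used below are locally absolutely continuous.

By conformal covariance of the kernel, $U_*=\varphi(r)$, where $r$ is the distance to $(0,1)$. The equation shows that $\varphi'<0$ for $r>0$. The H\"older bound is attained by $U_*$ at $(0,1)$, and therefore $\max U<\varphi(0)$.

For $k\in\{d,d+1\}$ and $\tau>0$, Jensen's inequality gives
\begin{equation}\label{jen}
\begin{split}
A_k(\tau)&:=\iint(U-\tau)_+\frac{{\rm d}x\,{\rm d}t}{t^{k+1}}\\
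&\le A_k^0(\tau):=\iint(t^\beta g-\tau)_+\frac{{\rm d}x\,{\rm d}t}{t^{k+1}}=\frac{\beta M_k}{k(k-\beta)}\,\tau^{1-k/\beta}.
\end{split}
\end{equation}
The substitution $t\mapsto\tau^{1/\beta}t$ and Fatou's lemma show that $A_k^*/A_k^{*0}\to1$ as $\tau\to0$.

{\em Step 2: Volumes of level sets.} Let $\psi(r)$ be the radial decreasing rearrangement of $U$ on $\HH$. Put $S(r)=|S^d|\sinh^dr$, $J(r)=\int_0^r\psi S$ and $J_*(r)=\int_0^r\varphi S$. If $\tau=\psi(r)$ is a regular value, then $\int_{U=\tau}|\nabla U|\dd\Sigma=\kappa J(r)$. The isoperimetric inequality in $\HH$, the Schwarz inequality and the coarea formula show that $\psi$ is locally Lipschitz and that
$$
-\psi'S\le\kappa J,\qquad\text{while}\qquad-\varphi'S=\kappa J_* .
$$
Hence $(\psi J_*-\varphi J)'=\psi'J_*-\varphi'J\ge0$, so that $\psi J_*\ge\varphi J$. In turn,
$$
\psi'\varphi-\psi\varphi'\ge\kappa(\psi J_*-\varphi J)/S\ge0 ,
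$$
so $\psi/\varphi$ is non-decreasing. If it reached a value $a>1$, we would have
$$
A_d(\tau)\ge aA_d^*(\tau/a)-C=(a^{d/\beta}+o(1))A_d^0(\tau)\qquad(\tau\to0),
$$
contrary to (\ref{jen}). Thus $\psi\le\varphi$. In other words, the volume of $\{U>\tau\}$ is at most that of a ball of radius $\varphi^{-1}(\tau)$.

{\em Step 3: Weighted volumes.} Write $A=A_{d+1}$, $A_*=A_{d+1}^*$, and let
$$
\mu=-A'=\int_{U>\tau}t^{-1}\dd V,\qquad z=A/\mu,\qquad\kappa'=\kappa+d+1 .
$$
Since $\Delta_\HH t^{-1}=(d+1)t^{-1}$, Green's formula for $U-\tau$ and $t^{-1}$ gives
$$
\int_{U=\tau}t^{-1}|\nabla U|\dd\Sigma=\mu\,(\kappa\tau+\kappa'z)
$$
at regular values. Also $-\mu'=\int_{U=\tau}t^{-1}|\nabla U|^{-1}\dd\Sigma$. By the Schwarz inequality, Lemma~\ref{iso} and Step 2,
\begin{equation}\label{ode}
-\frac{\mu'}\mu\ge\frac{\eta}{\kappa\tau+\kappa'z},\qquad\eta=(d+1)^2\coth^2\varphi^{-1}(\tau),
\end{equation}
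almost everywhere on $(0,\max U)$. For $U_*$ this is an equality.

We need a comparison principle for (\ref{ode}), with a general continuous $\eta>0$. Suppose that on $(0,\tau_1)$ a function $A^{(1)}$ satisfies the inequality and $A^{(2)}$ the equality, and that $A^{(1)}(\tau_1)=0<A^{(2)}(\tau_1)$. Denote the associated quantities by $\mu_i$ and $z_i$. Then
$$
D=\mu_1A^{(2)}-\mu_2A^{(1)}=\mu_1\mu_2(z_2-z_1)
$$
has derivative $\mu_1'A^{(2)}-\mu_2'A^{(1)}$, and so
\begin{equation}\label{wr}
D'\le-\eta\,\Theta\,D,\qquad\Theta=\frac{\kappa\tau+\kappa'(z_1+z_2)}{(\kappa\tau+\kappa'z_1)(\kappa\tau+\kappa'z_2)}.
\end{equation}
Since $z_1\le\tau_1-\tau$, we have $D>0$ just below $\tau_1$. By (\ref{wr}), $D>0$ on all of $(0,\tau_1)$.

Apply this first to $A^{(1)}=A_*$ and $A^{(2)}=\tau^{-(N+1)/\beta}$, with the constant function $\eta=(d+1)^2$. It gives $z_*<z_0:=\beta\tau/(N+1)$. Apply it next to $A^{(1)}=A$ and $A^{(2)}=A_*$, with $\eta$ as in (\ref{ode}). It gives $z<z_*$. The function $\Theta$ decreases in each of $z_1,z_2$, so in the second application we may bound it below by its value at $z_1=z_2=z_0$. This yields
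$$
\eta\,\Theta\ge\frac{d+\beta+2}{\beta\tau},\qquad\text{whence}\qquad D\ge c\,\tau^{-(d+\beta+2)/\beta}\quad\text{for small }\tau .
$$
Together with (\ref{jen}), we get $(A/A_*)'=-D/A_*^2\le-c\,\tau^{2s/\beta-1}$. By Step 1, the limit of $A/A_*$ at $\tau=0$ is at most $\theta$. Hence $A\le(\theta-c\,\tau^{2s/\beta})A_*$ for small $\tau$. Writing $A^0=A_{d+1}^0=\theta A_*^0$, we conclude that for small $\tau$,
\begin{equation}\label{gap}
A^0-A\ge\theta(A_*^0-A_*)+c\,\tau^{-1-1/\beta}.
\end{equation}

{\em Step 4: The energy.} Let $E_t=\{x:t^\beta g(x)>\tau\}$. We use $(U-\tau)_+\ge1_{E_t}(U-\tau)$, the symmetry of $P_t$, and the bound $P_t(x)\le\gamma t^{2s}|x|^{-d-2s}$:
\begin{align*}
A^0-A&\le\int_0^\infty t^{\beta-d-2}\int_{E_t}(g-P_t*g)\dd x\dd t\\
&\le\gamma\int_0^\infty t^{-\beta-2}\int_{E_t}\int_{E_t^c}\frac{g(x)-g(y)}{|x-y|^{d+2s}}\dd y\dd x\dd t\\
&=b\,\tau^{-1-1/\beta}\,\E_s(g,g^{1+1/\beta}),\qquad b=\frac\gamma{(\beta+1)c_s}.
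\end{align*}
In the last step the $t$ integral was done first.

For the bubble we need the opposite bound. From $(t^\beta g_*-\tau)_+\ge1_{\{U_*>\tau\}}(t^\beta g_*-\tau)$ we get
$$
A_*^0-A_*\ge\iint_{U_*>\tau}t^{\beta-d-2}(g_*-P_t*g_*)\dd x\dd t .
$$
The integrand is non-negative. Indeed, by (\ref{bub}), $g_*$ is the Riesz potential of a positive function, and $P_t*|x|^{-2\beta}=(t^2+|x|^2)^{-\beta}\le|x|^{-2\beta}$. As $t\to0$,
$$
t^{-2s}(g_*-P_t*g_*)\to(\gamma/c_s)(-\Delta)^sg_*=(\gamma/c_s)\Lambda w_*^N
$$
pointwise. The substitution $t\mapsto\tau^{1/\beta}t$ and Fatou's lemma now give
$$
\liminf_{\tau\to0}\ \tau^{1+1/\beta}(A_*^0-A_*)\ge b\,\Lambda M_{d+1}^* .
$$
Inserting the two bounds in (\ref{gap}) proves (\ref{goal}). \lanbox

\section{The sharp inequality for Riesz potentials}

By (\ref{bub}), bubbles give equality in (\ref{rz}) and (\ref{rz2}). It remains to prove (\ref{rz}) and to exclude other cases of equality. Let $f=w^N$, and define $q$ by $1/q=2s/d+\beta/(d+1)$. Then $d/N<q<(d+1)/N$, and the non-sharp HLS inequality and H\"older's inequality give
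\begin{equation}\label{crude}
\|(-\Delta)^{-s}f\|_{(d+1)/\beta}\le C\|f\|_q\le CM_d^{2s/d}M_{d+1}^{\beta/(d+1)}.
\end{equation}

\pf{ of Theorem~\ref{riesz} for $s\le1$} Let $g=(-\Delta)^{-s}f\in\dot H^s$ and $X=\|g\|_{(d+1)/\beta}$, which is finite by (\ref{crude}). Theorem~\ref{ident} and the positive definiteness of $(-\Delta)^{-s}$ give $\|g\|_{d/\beta}\le C_s\|f\|_p$. Testing the equation for $g$ against truncations of $g^{1+1/\beta}$, we find
$$
\E_s(g,g^{1+1/\beta})=\int fg^{1+1/\beta}\dd x\le M_{d+1}^{N/(d+1)}X^{1+1/\beta}.
$$
Theorem~\ref{gns}, applied to $g^{1/\beta}$, therefore yields
$$
X^{N/\beta}\le C_s\,(C_s\|f\|_p)^{2s/\beta}M_{d+1}^{N/(d+1)},
$$
which is (\ref{rz}). Equality forces $g^{1/\beta}$, and hence $w$, to be a bubble. \lanbox

For $s>1$ we classify the maximizers by sliding a bubble against them. The next lemma is a form of the known factorization of the radial Riesz potential into two one-sided fractional integrals, and part (d) reflects its total positivity of order two. Lu \cite{Lu} recently used these two properties to prove uniqueness for the HLS system with pure powers. Our system contains a sum of two powers, and the comparison is made in a different way.

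Let $K=\Lambda(-\Delta)^{-s}$ and $y=w_*(x)$. Let $Y$ and $Z$ be independent random variables with laws ${\rm Beta}(d/2,s)$ and ${\rm Beta}(\beta,s)$. For a bounded Borel function $\phi$ on $[0,1]$, define
$$
T\phi(y)=\EE\,\phi\big(Y(1-Z+Zy)\big),\qquad0\le y\le1 .
$$

\begin{lm}\label{T}
Let $s>1$.
\begin{enumerate}
\item[(a)] $K[y^N\phi(y)]=y^\beta\,T\phi(y)$.
\item[(b)] $T\phi\in C^1[0,1]$. If $\phi$ is continuous, monotone and not constant, then $(T\phi)'$ has no zero in $[0,1]$.
\item[(c)] If $\inf\phi>0$, then $-\beta/y<(\log T\phi)'<\beta/(1-y)$ on $[0,1]$.
\item[(d)] If $\phi$ is monotone, then $T(y\phi)/(s+\beta y)$ is monotone in the same direction.
\end{enumerate}
\end{lm}

\pf{} (a) If $X$ has law ${\rm Beta}(a,b)$ and $\alpha<1$, then $\EE(1-\alpha X)^{-a-b}=(1-\alpha)^{-a}$. Using this for $Y$ and then for $Z$, we get
$$
T[(1-\alpha y)^{-N}]=(1-\alpha)^{-s}(1-\alpha y)^{-\beta}.
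$$
Scaling in (\ref{bub}) gives $K(a+|x|^2)^{-N}=a^{-s}(a+|x|^2)^{-\beta}$, and the choice $a=1-\alpha$ proves (a) for $\phi=(1-\alpha y)^{-N}$. Expansion in powers of $\alpha$ proves it for polynomials. For fixed $x$, both sides of (a) integrate $\phi$ against finite measures on $[0,1]$, so these measures agree.

(b) Let $\pi$ be the density of $Y$ and $\Phi(\xi)=\EE\,\phi(Y\xi)$. Since $s>1$, we have $\pi(1)=0$ and $(y\pi)'\in L^1$. Hence $\Phi\in C^1(0,1]$, with
$$
\xi\,\Phi'(\xi)=-\int_0^1\phi(\xi y)\,(y\pi)'\dd y
$$
bounded. Also $\EE[Z/(1-Z)]<\infty$. Thus $(T\phi)'(y)=\EE[Z\Phi'(1-Z+Zy)]$ is continuous on $[0,1]$. If $\phi$ is continuous, monotone and not constant, then $\Phi'$ has one sign and $\Phi'(1)=\int y\pi\dd\phi\ne0$. Since $1$ lies in the support of the law of $1-Z+Zy$, the derivative does not vanish.

(c) The radial function $K[y^N\phi]$ has a continuous, strictly negative Laplacian. Its derivative with respect to $|x|^2$ is therefore negative on $[0,\infty)$, which is the lower bound. For $y<1$, the variable $\xi=1-Z+Zy$ has density $c\,(1-y)^{1-\beta-s}(1-\xi)^{\beta-1}(\xi-y)_+^{s-1}$. Hence
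$$
(1-y)^\beta T\phi(y)=c\int_y^1(1-\xi)^{\beta-1}\Big(\frac{\xi-y}{1-y}\Big)^{s-1}\Phi(\xi)\dd\xi .
$$
The right side has a negative derivative on $[0,1)$, which is the upper bound.

(d) We have $Ty=(s+\beta y)/N$. So the quotient is a fixed multiple of the mean of the monotone function $\xi\mapsto\EE[Y\phi(Y\xi)]$, taken with the weight $\xi(1-\xi)^{\beta-1}(\xi-y)_+^{s-1}$. For $y_1<y_2<1$, the ratio of the weight at $y_2$ to the weight at $y_1$ is non-decreasing in $\xi$. Chebyshev's integral inequality gives the claim. \lanbox

\pf{ of Theorem~\ref{riesz} for $s>1$} {\em Step 1: Maximizers.} We maximize the ratio of the two sides of (\ref{rz}). By the Riesz rearrangement inequality and scaling, there is a maximizing sequence of symmetric decreasing functions $w$ with $M_d=M_{d+1}=1$. These satisfy
\begin{equation}\label{env}
w\le C\min\{|x|^{-d/(d+1)},|x|^{-1}\},
\end{equation}
and the $N$th power of the right side lies in $L^q$. Helly's selection theorem, (\ref{crude}) and Fatou's lemma produce a maximizer. By the strict rearrangement inequality \cite[Theorem 3.9]{LL}, every maximizer is symmetric decreasing after a translation. It suffices to show that such a maximizer $w$ is a bubble. Its Euler-Lagrange equation is
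\begin{equation}\label{EL}
v^\beta=Kw^N,\qquad Kv^{N+1}=a\,w^\beta+b\,w^{\beta+1},\qquad a,b>0 .
\end{equation}

{\em Step 2: Both $w$ and $v$ are comparable with $w_*$.} Both are symmetric decreasing elements of $L^d\cap L^{d+1}$, so both satisfy (\ref{env}). We improve this bound with the elementary estimates for Riesz potentials of powers of $|x|$.

Suppose that $w,v\le C|x|^{\varepsilon-1}$ near $0$, where $1/(d+1)\le\varepsilon<1$. Then (\ref{EL}) gives
$$
v^\beta\le C+C|x|^{N\varepsilon-\beta},\qquad w^{\beta+1}\le C+C|x|^{(N+1)\varepsilon-\beta-1},
$$
with a logarithm if an exponent is zero. Thus $\varepsilon$ may be multiplied by any number less than $(N+1)/(\beta+1)$, which exceeds $1$. After finitely many steps, $w$ and $v$ are bounded.

Suppose that $w\le C|x|^{-\nu}$ at infinity, where $1\le\nu<2$. Since $N\nu-2s\ge\beta\nu$, the first equation gives $v\le C|x|^{-\nu}$. Since $(N+1)\nu-2s\ge\beta\nu+1$, the second then gives $w\le C|x|^{-\nu'}$ with $\nu'=\min\{2,\nu+1/(2\beta)\}$. After finitely many steps $w\le Cw_*$, and then $v\le Cw_*$.

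Finally, the potential of a positive function is at least $c\,w_*^\beta$. So (\ref{EL}) also gives $w,v\ge c\,w_*$.

{\em Step 3: Sliding.} Normalize $w(0)=1$, and let $\chi=b/a$. Dilating $w$ changes neither $w(0)$ nor $\chi$. Write $w=y\phi(y)$ and $v^\beta=y^\beta G(y)$. By Step 2, $\phi$ is bounded above and away from zero. By Lemma~\ref{T}(a), the system (\ref{EL}) becomes
\begin{equation}\label{EL2}
G=T\phi^N,\qquad\frac{T(yG^{(N+1)/\beta})}{s+\beta y}=a\,\Xi(y,\phi(y)),
\end{equation}
where
$$
\Xi(y,\phi)=\frac{\phi^\beta(1+\chi y\phi)}{s+\beta y}.
$$
The function $\Xi$ is strictly increasing in $\phi$, and $\partial_y\Xi$ has the sign of $s\chi\phi-\beta$. In particular $\phi$ is continuous on $[0,1]$, with $\phi(1)=1$.

For $\tau>0$, consider $G_\tau=(\tau+|x|^2)^\beta v^\beta=(1+(\tau-1)y)^\beta G(y)$. Then
$$
(\log G_\tau)'=(\log G)'+\frac{\beta(\tau-1)}{1+(\tau-1)y}
$$
is continuous in $(\tau,y)$ and increasing in $\tau$. By Lemma~\ref{T}(c) and compactness, it is positive on $[0,1]$ for large $\tau$ and negative on $[0,1]$ for small $\tau$.

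Suppose first that $\chi\le\beta/s$. Take the least $\tau$ for which $G_\tau$ is non-decreasing in $y$, and dilate $w$ so that this $\tau$ equals $1$. Then $G'\ge0$, and by minimality $G'$ has a zero in $[0,1]$. By (\ref{EL2}) and Lemma~\ref{T}(d), $\Xi(y,\phi(y))$ is non-decreasing.

If $\phi(y)>1$ at some point, then $\Xi(y,\phi(y))>\Xi(y,1)\ge\Xi(1,1)$, which is impossible. Hence $\phi\le1$. In the region $\phi\le1$ we have $\partial_y\Xi\le0$, so $\phi$ must be non-decreasing. Since $G'=(T\phi^N)'$ has a zero, Lemma~\ref{T}(b) shows that $\phi$ is constant.

If $\chi\ge\beta/s$, take instead the largest $\tau$ for which $G_\tau$ is non-increasing. The same argument, with the inequalities reversed, shows that $\phi\ge1$, that $\phi$ is non-increasing, and that $\phi$ is constant. In either case $w$ is a bubble. \lanbox

\section{The Log-HLS functional in every dimension}

For $f\ge0$ of mass $M>0$, let
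$$
\F_0[f]=\int f\log f\dd x+\frac dM\iint f(x)\log|x-y|\,f(y)\dd x\dd y .
$$
The sharp Log-HLS inequality \cite{Be,CL} says that $\F_0[f]\ge\F_0[f_M]$, where $f_M$ is the multiple of $w_*^d$ with mass $M$. At $s=d/2$, equation (\ref{fd}) becomes $u_t=\Delta u^{1-1/d}$ if $d\ge2$, and $u_t+(-\Delta)^{1/2}u=0$ if $d=1$. The case $d=2$ is in \cite{CCL}. For the other dimensions, put $w=u^{1/d}$ and
$$
\D_0[u]=\begin{cases}
\displaystyle d(d-1)I[w]-\frac{2d(d-2)}M\iint\frac{w^{d-1}(x)\,w^d(y)}{|x-y|^2}\dd x\dd y,&d\ge3,\\[10pt]
\displaystyle\E_{1/2}(u,\log u)-\frac{2\pi}M\int u^2\dd x,&d=1.
\end{cases}
$$
Here we keep a decay hypothesis on the data.

\begin{thm}\label{log}
Let $d\ne2$, let $0\le f\le Cw_*^d$ have mass $M>0$, and let $u$ be the solution of the above equation with $u(0)=f$. Then, for $t>0$,
$$
\frac{\rm d}{{\rm d}t}\F_0[u(t)]=-\D_0[u(t)]\le0,\qquad\text{and}\qquad\F_0[f]=\F_0[f_M]+\int_0^\infty\D_0[u(t)]\dd t .
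$$
\end{thm}

\pf{} The solution is smooth and positive, and $|u_t|\le Cu/t$. The rescaled solution $(1+t)^du((1+t)x,t)$ is bounded by $Cw_*^d$, by comparison with a self-similar solution, and it converges in $L^1$ to a dilate of $f_M$. See \cite{HP,V,V03} for $d\ge3$; for $d=1$ these are properties of the Poisson kernel. Since $\F_0$ is invariant under mass preserving dilations, dominated convergence shows that $\F_0[u(t)]$ tends to $\F_0[f]$ as $t\to0$ and to $\F_0[f_M]$ as $t\to\infty$. The same bounds allow differentiation under the integrals.

Let $d\ge3$. We integrate by parts against cutoffs on balls of radius $R$. The error terms are $O(R^{-d}\log R)$, because $u^{1-1/d}\le C|x|^{2-2d}$. As $\Delta\log|x|=(d-2)|x|^{-2}$, the derivative is $-\D_0[u]$. The kernel of $(-\Delta)^{1-d/2}$ is $2^{2-d}\pi^{-d/2}\Gamma(d/2-1)^{-1}|x|^{-2}$, and $|S^d|=2^d\pi^{d/2}\Gamma(d/2)/\Gamma(d)$. So (\ref{rz2}) for the order $d/2-1$, followed by (\ref{dd}), gives
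$$
\iint\frac{w^{d-1}(x)\,w^d(y)}{|x-y|^2}\dd x\dd y\le\frac{d-1}{2(d-2)}\,M\,I[w].
$$
That is, $\D_0[u]\ge0$.

For $d=1$, the formula for the derivative follows from $(-\Delta)^{1/2}\log|x|=-\pi\delta_0$. Apply Theorem~\ref{gns} to $w=u(t)$ and let $s\uparrow1/2$. Then $\beta C_s\to1/(2\pi)$. Moreover $u(t)$ is comparable with $w_*$ and $|u_x|\le Cu$, so dominated convergence gives $\beta^{-1}\E_s(u^\beta,u^{\beta+1})\to\E_{1/2}(\log u,u)$. The limiting inequality is $\D_0[u]\ge0$. \lanbox

\section{Consequences and limits of the monotonicity}

Inequality (\ref{rz2}) is itself a monotonicity statement. For $0\le w\in L^d$, let $w(t)=w/(1+tw)$, which solves $w_t=-w^2$. Then, for every $0<\lambda<d$ and $t>0$,
$$
\frac{\rm d}{{\rm d}t}\F[w(t)^N]=-2N\Big(C_sM_d^{2s/d}M_{d+1}-\langle w^{N+1},(-\Delta)^{-s}w^N\rangle\Big)\le0,
$$
where the right side is evaluated at $w(t)$. Thus adding a positive constant to $f^{-1/N}$ never increases $\F[f]$.

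One may ask whether the local equation $u_t=\Delta u^{1-1/N}$, which has the right Barenblatt profile, works for $s<1$ as well. In general it does not.

\begin{thm}\label{neg}
Let $d\in\{2,3\}$ and $d-\frac15\le\lambda<d$. There is a smooth positive $f$, equal to $w_*^N$ outside a compact set, such that the solution of $u_t=\Delta u^{1-1/N}$ with $u(0)=f$ satisfies $\F[u(t)]>\F[f]$ for all small $t>0$.
\end{thm}

\pf{} Take $f=w^N$ with $w(x)=w_*(x)\zeta(x/R)$, where $\zeta>0$ and $\zeta-1\in C_c^\infty(\R^d\setminus\{0\})$. Since $|\Delta w^{N-1}|\le Cf$, the functions $(1\pm C't)f$ are super- and subsolutions for small $t$. Hence $(u(t)-f)/t$ is bounded in $L^p$, and it converges weakly to $\Delta w^{N-1}$. Therefore
$$
\frac\Lambda2\frac{\rm d}{{\rm d}t}\F[u(t)]\Big|_{t=0}=\Big\langle\Big(\frac{M_d}{M_d^*}\Big)^{2s/d}w^\beta-w_*^\beta-K(w^N-w_*^N),\ \Delta w^{N-1}\Big\rangle .
$$
Let $R\to\infty$. By (\ref{bub}) for the order $1-s$, the function $K\Delta w_*^{N-1}$ is a multiple of $w_*^{\beta+1}$. By scaling, the term containing $K$ is then $O(R^{-d-2})+O(R^{-d-2s})$. For the other terms we use $I[w_*]=2M_d^*$ and $\Delta|x|^{2-2N}=4s(N-1)|x|^{-2N}$ for $x\ne0$. The right side becomes $-R^{-d}(Q+o(1))$, where
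\begin{align*}
Q={}&\int\nabla\big(|x|^{-2\beta}(\zeta^\beta-1)\big)\cdot\nabla\big(|x|^{2-2N}(\zeta^{N-1}-1)\big)\dd x\\
&+4s\beta(N-1)\int|x|^{-2d}\Big(\frac{\zeta^d-1}d-\frac{\zeta^\beta-1}\beta\Big)\dd x .
\end{align*}
For $\zeta=1+\varepsilon|x|^{d-1}\psi$ with $\psi\in C_c^\infty(\R^d\setminus\{0\})$,
$$
Q=\varepsilon^2\beta(N-1)\int\Big(|\nabla\psi|^2-\big((1-2s)^2-2sN\big)\frac{\psi^2}{|x|^2}\Big)\dd x+O(\varepsilon^3).
$$
When $d\le3$ and $s\le1/10$, the coefficient $(1-2s)^2-2sN$ exceeds the sharp Hardy constant $(d-2)^2/4$. So we may choose $\psi$ and $\varepsilon$ with $Q<0$, and then take $R$ large. \lanbox

We have not determined the exact set of pairs $(d,\lambda)$ with $\lambda>d-2$ for which the local flow also decreases $\F$. The non-local flow (\ref{fd}) does so for all of them.

\end{document}
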